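\documentclass[a4paper,abstracton]{scrartcl}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}

\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{clm}{Claim}

\newcommand{\Aut}{\operatorname{Aut}}

\title{On less symmetric edge colourings of graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge colouring of a graph is less symmetric than a vertex colouring if every automorphism preserving the former also preserves the latter. Lehner and Smith proved that in a connected graph other than a bicentred tree, any vertex colouring can be replaced by a less symmetric edge colouring without using more colours.

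We give a short proof of their theorem for graphs of arbitrary cardinality. Apart from cycles and a class of tree-like graphs, all connected graphs of minimum degree at least two are handled by one construction.
\end{abstract}

\section{Introduction}

The subject of this note is how well edge colourings break the symmetries of a graph, compared with vertex colourings. A colouring is \emph{distinguishing} if the identity is the only automorphism which preserves it. The fewest colours needed for a distinguishing vertex colouring of $G$ is the \emph{distinguishing number} $D(G)$ of Albertson and Collins~\cite{AC}. Its counterpart for edge colourings is the \emph{distinguishing index} $D'(G)$ of Kalinowski and Pil\'sniak~\cite{KP}.

Every connected graph with at least three vertices satisfies $D'(G)\leq D(G)+1$; see \cite{KP} for finite graphs and \cite{IKPS,L} for infinite ones. Alikhani, Klav\v{z}ar, Lehner and Soltani~\cite{AKLS} determined which finite trees need the extra colour, and showed that finite unicyclic graphs never do. Lehner and Smith~\cite{LS} went beyond distinguishing colourings. They call a colouring $c'$ \emph{less symmetric} than a colouring $c$ if all automorphisms which preserve $c'$ preserve $c$ as well. Their main result \cite[Theorem~1.3]{LS} is the following.

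\begin{thm}
\label{thm:main}
Suppose that $G$ is connected and is not a bicentred tree, and let $k\in\mathbb N$. For each $k$-vertex colouring $c$ of $G$, some $k$-edge colouring of $G$ is less symmetric than $c$.
\end{thm}

For distinguishing colourings of finite graphs with a cycle, this was stated earlier in a preprint of Alikhani and Soltani~\cite{AS}. The argument there requires compatible edge colourings of all cycles in an orbit, and does not construct them when those cycles overlap. The only proof of Theorem~\ref{thm:main} that we know of is the one in~\cite{LS}. It reduces to prime $k$, colours each edge with the sum of the colours of its ends, and introduces errors which can be detected by alternating sums around cycles. Such sums cannot tell apart two edges which lie on the same cycles. The proof therefore studies the structure of the resulting equivalence classes of edges, and then goes through some ten cases.

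We keep the plan of encoding $c$ on the edges and adding a detectable error, but we detect errors differently: we look for an edge of non-zero colour whose ends are joined by a path of colour $0$. This locates the edge exactly, whatever $k$ is. An extremal choice provides the path (Lemma~\ref{lem:path}), and we place all errors at one vertex whose deletion leaves the graph connected. The reduction to primes, the parity arguments and the equivalence classes all disappear. Neither do we need Halin's results on automorphisms of infinite trees, which are used in~\cite{LS}.

Several ingredients are borrowed, and we prove them again below. Lemma~\ref{lem:extend} is the colouring by distance used in \cite{KP,IKPS,AS}. Difference colourings are an oriented form of the sum colourings of~\cite{L}. The device of recolouring a path with $0$ appears in \cite[Claim~3]{LS}, for paths which form an equivalence class. Our Claim~\ref{clm:cut} takes the colouring of leafless trees from \cite[Claim~1]{LS} and observes that it works whenever all vertices are cut vertices.

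\section{Preliminaries}

\subsection{Basic notions and notation}

Graphs are simple, and there is no restriction on their order or their degrees. We write $d$ for distance. A vertex $v$ of a connected graph $G$ is a \emph{cut vertex} if $G-v$ is disconnected. \emph{Rays} and \emph{double rays} are one-way and two-way infinite paths, respectively.

A \emph{$k$-vertex colouring} or \emph{$k$-edge colouring} is any map from the vertices or edges to $\mathbb Z_k$. Theorem~\ref{thm:main} is trivial for $k=1$, so we fix $k\geq2$, and all colourings take values in $\mathbb Z_k$. An automorphism $\gamma\in\Aut G$ \emph{preserves} $c$ if $c\circ\gamma=c$. This is unaffected by renaming the colours.

The word \emph{bicentred} has the same meaning as in~\cite{LS}. A tree without rays has a centre, which is a vertex or an edge and is invariant under all automorphisms; for infinite trees it is defined through Schmidt's kernel~\cite{S}. The tree is bicentred if its centre is an edge. Thus, by definition, a rayless tree which is not bicentred has a vertex fixed by every automorphism.

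\begin{lem}
\label{lem:extend}
Let $c$ be a vertex colouring of a connected graph $G$, and let $H$ be a non-empty subgraph invariant under $\Aut G$. If $H$ has an edge colouring less symmetric than the restriction of $c$ to $H$, then $G$ has an edge colouring less symmetric than $c$.
\end{lem}

\begin{proof}
Keep the edge colouring of $H$. Give colour $c(y)$ to each edge $xy$ with $d(y,H)=d(x,H)+1$, and colour $0$ to all remaining edges. An automorphism $\gamma$ preserving the result restricts to an automorphism of $H$, and hence preserves $c$ on $H$. Each vertex $y$ outside $H$ has an edge $xy$ as above. Since $\gamma$ preserves distances to $H$, the image of this edge has colour $c(\gamma y)$. Hence $c(\gamma y)=c(y)$.
\end{proof}

\subsection{Difference colourings}

In this subsection $G$ is a connected graph with a vertex colouring $c$ and a root $v$. Write each edge as $xy$ with $d(v,x)\leq d(v,y)$, breaking ties arbitrarily, and give it the colour $c(y)-c(x)$. We call the result a \emph{difference colouring} of $c$. In any edge colouring, a \emph{defect} is an edge of non-zero colour whose ends are joined by a path all of whose edges have colour $0$.

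\begin{lem}
\label{lem:difference}
A difference colouring of $c$ has no defects. Every automorphism which preserves it and fixes $v$ also preserves $c$.
\end{lem}

\begin{proof}
An edge has colour $0$ exactly when $c$ agrees on its two ends, which gives the first assertion. The edge colours along any shortest path from $v$ to a vertex $y$ add up to $c(y)-c(v)$, which gives the second.
\end{proof}

To create a defect we need a path of colour $0$. The next lemma provides one without losing track of $c$.

\begin{lem}
\label{lem:path}
For every non-empty set $N$ of vertices there is a path $P$ from $v$ to $N$ with the following property. If $\tilde c$ arises from $c$ by giving all vertices of $P$ colour $0$, then every automorphism $\gamma$ which preserves $\tilde c$ and satisfies $\gamma v=v$ and $\gamma N=N$ also preserves $c$.
\end{lem}

\begin{proof}
Choose $P$ so that $X=\{x\in V(P)\mid c(x)\neq0\}$ has as few elements as possible and, subject to this, so that $P$ is as short as possible. Note that $c$ and $\tilde c$ differ only on $X$. Call a path from $v$ to $N$ \emph{null} if $\tilde c$ vanishes on it. On a null path, $c$ is non-zero only at vertices of $X$. By the choice of $P$, every null path therefore contains all of $X$ and is at least as long as $P$.

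Now $P$ and $\gamma P$ are null paths of equal length, so each $x\in X$ lies on both. It has the same position on both: otherwise, following one of them up to $x$ and the other from $x$ onwards, in the appropriate order, gives a walk containing a shorter null path. Hence $\gamma$ fixes $X$ pointwise, and so it preserves $c$.
\end{proof}

\section{Proof of the main result}

For convenience we repeat the statement.

\begin{mainthm}
Suppose that $G$ is connected and is not a bicentred tree, and let $k\in\mathbb N$. For each $k$-vertex colouring $c$ of $G$, some $k$-edge colouring of $G$ is less symmetric than $c$.
\end{mainthm}

We first pass to minimum degree at least two, and then ask whether every vertex is a cut vertex.

\subsection{Minimum degree at least two is enough}

Let $H$ be the union of all subgraphs of $G$ with minimum degree at least two. It is invariant under $\Aut G$.

If $H$ is empty, then $G$ is a tree without double rays. If this tree is rayless, apply Lemma~\ref{lem:extend} to the subgraph consisting of its central vertex. Otherwise exactly one ray starts at each vertex $x$, since two would yield a double ray. Let $e_x$ be the first edge of this ray. If $e_x=xy$, then the ray starting at $y$ avoids $x$, so the edges $e_x$ are distinct. Moreover $\gamma e_x=e_{\gamma x}$ for all $\gamma\in\Aut G$. Hence any edge colouring which gives each $e_x$ the colour $c(x)$ is less symmetric than $c$.

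If $H$ is non-empty, then it has minimum degree at least two. It is also connected, because adding to $H$ a path between two of its vertices keeps all degrees at least two. By Lemma~\ref{lem:extend} it suffices to find the required colouring for $H$. This justifies the following assumption.

\begin{ass}
\label{ass:degree}
The graph $G$ is connected and has minimum degree at least two.
\end{ass}

\subsection{The tree-like case}

\begin{clm}
\label{clm:cut}
The required edge colouring exists if every vertex of $G$ is a cut vertex.
\end{clm}

\begin{proof}
Fix a vertex $r$, and call $d(r,y)$ the \emph{level} of $y$. Say that $w$ \emph{dominates} $y$ if $w$ lies on every path from $r$ to $y$. This relation is transitive. A vertex is dominated by at most one vertex of each level, as one sees from a shortest path joining it to $r$. For every $w\neq r$, choose a neighbour $w^+$ in a component of $G-w$ which does not contain $r$. Then $w$ dominates $w^+$, so $w^+$ is one level higher than $w$. By iteration, $w$ dominates vertices of all higher levels.

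Colour the edges at $r$ with $0$. If an edge joins a vertex $y$ of level $2n\geq2$ to a vertex of level $2n+1$, and $y$ is dominated by a vertex $w$ of level $n$, give it colour $c(w)$. Colour all other edges with $1$. Let $\gamma$ be an automorphism preserving this colouring.

Each $w\neq r$ has an edge to the level below and an edge to the level above. One of these joins levels $2m-1$ and $2m$ for some $m\geq 1$, and so has colour $1$. Thus $\gamma$ fixes $r$, and consequently preserves levels and domination. Given $w$ of level $n\geq1$, take a vertex $y$ of level $2n$ dominated by $w$. The edge $yy^+$ has colour $c(w)$ and its image has colour $c(\gamma w)$. Hence $\gamma$ preserves $c$.
\end{proof}

\subsection{Graphs containing a non-cut vertex}

\begin{clm}
\label{clm:cycle}
The required edge colouring exists if $G$ is a cycle.
\end{clm}

\begin{proof}
Suppose that a reflection $\rho$ preserves $c$. It reverses some path of length one or two. Colour the edges of that path with $1$ and all others with $0$. Only $\rho$ and the identity preserve this colouring.

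Suppose now that no reflection preserves $c$. Number the vertices cyclically as $v_i$, $i\in\mathbb Z_n$, and give $v_iv_{i+1}$ the colour $c(v_i)$. A rotation preserving this colouring preserves $c$. No reflection $v_i\mapsto v_{j-i}$ preserves it, since then the reflection $v_i\mapsto v_{j-1-i}$ would preserve $c$.
\end{proof}

\begin{clm}
\label{clm:main}
The required edge colouring exists if $G$ is not a cycle and has a non-cut vertex.
\end{clm}

\begin{proof}
We begin by choosing an edge $uv$ such that $G-u$ is connected.
\begin{enumerate}[label=(\alph*)]
\item \label{itm:cut} If $G$ has a cut vertex, choose $uv$ so that $v$ is a cut vertex and $u$ is not. This is possible because $G$ is connected.
\item \label{itm:nocut} Otherwise $G$ is neither a cycle nor a double ray, so some vertex $v$ has three distinct neighbours $u,t,t'$. If $k=2$, two of them have the same colour, and by renaming vertices and colours we arrange that $c(t)=c(t')=0$.
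\end{enumerate}
Let $N$ be the set of neighbours of $u$ other than $v$; it is non-empty by Assumption~\ref{ass:degree}. Apply Lemma~\ref{lem:path} in $G-u$ to obtain $P$ and $\tilde c$, and give $G-u$ a difference colouring of $\tilde c$ with root $v$.

Next we choose a colour $b\neq0$. In case~\ref{itm:cut} take $b=1$. In case~\ref{itm:nocut} choose $b$ so that at least two edges of $G-u$ at $v$ have colours different from $b$. For $k=2$ the edges $vt$ and $vt'$ will do, as both have colour $0$. For $k\geq3$ take the first edge of $P$, which has colour $0$, and any other edge of $G-u$ at $v$, and let $b$ avoid both their colours.

It remains to colour the edges at $u$. Let $A$ be the set of neighbours of $u$ which can be reached from $v$ along edges of colour $0$ in $G-u$. It contains both ends of $P$, so $|A|\geq2$. Put $z=v$ if $|A|\geq3$, and let $z$ be the unique element of $A\setminus\{v\}$ if $|A|=2$. Give $uz$ the colour $0$, and give all other edges at $u$ the colour $b$.

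Since $u$ meets only one edge of colour $0$, it is not an inner vertex of any path of colour $0$. By Lemma~\ref{lem:difference} there is thus still no defect in $G-u$, and
\[
\text{the defects are exactly the edges $ua$ with $a\in A\setminus\{z\}$.}
\]

Let $\gamma$ be an automorphism preserving the edge colouring of $G$. It permutes the defects, and we deduce that it fixes $u$ and $v$. If $|A|\geq3$, then $u$ is the only vertex common to all defects and $uv$ is the only edge of colour $0$ at $u$, so both vertices are fixed. If $|A|=2$, then $uv$ is the only defect, and $\gamma$ cannot exchange its ends. Indeed, in case~\ref{itm:cut} only one end is a cut vertex, while in case~\ref{itm:nocut} the number of incident edges not coloured $b$ is one at $u$ and at least two at $v$.

Hence $\gamma$ restricts to an automorphism of $G-u$ with $\gamma v=v$ and $\gamma N=N$. It preserves $\tilde c$ by Lemma~\ref{lem:difference}, and therefore preserves $c$ on $G-u$ by Lemma~\ref{lem:path}. As $\gamma u=u$, it preserves $c$ on all of $G$.
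\end{proof}

The three claims cover every graph satisfying Assumption~\ref{ass:degree}, so Theorem~\ref{thm:main} is proved.

\section{Distinguishing colourings}

The proof did not use that $k$ is finite. For an infinite cardinal $k$, replace $\mathbb Z_k$ by the group of finite subsets of a $k$-element set under symmetric difference, and let $1$ denote any non-zero element. A colouring less symmetric than a distinguishing one is itself distinguishing, so we recover the following consequence drawn in~\cite{LS}, whether or not $D(G)$ is finite.

\begin{cor}
\label{cor:dist}
Every connected graph $G$ other than a bicentred tree satisfies $D'(G)\leq D(G)$.
\end{cor}

A known example (see \cite{KP,AKLS}) shows that the exception cannot be dropped from Corollary~\ref{cor:dist}, nor therefore from Theorem~\ref{thm:main}.

\begin{exmp}
Attach two leaves to each end of an edge. Colouring the two ends differently, and likewise each pair of leaves, gives a distinguishing $2$-vertex colouring. A distinguishing $2$-edge colouring would have to use both colours on each pair of pendant edges, and then some automorphism reversing the central edge would preserve it.
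\end{exmp}

\end{document}
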